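\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\def\cl{\operatorname{cl}}

\begin{document}
\title{A short proof that the sequence of dualizations is finite}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In Problem 540 of Open Problems in Topology, J.~D.~Lawson and M.~Mislove
asked whether a topology has only finitely many iterated duals.
M.~M.~Kov\'ar answered the question by proving that
$\tau^{dd}=\tau^{dddd}$ for every topology $\tau$. His proof rests on a
transfinite selection of mutually compatible points. We show that this
selection is unnecessary: any cluster point of a maximal filter base of
compact sets is already the required point. The same argument gives
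Kov\'ar's later identity $\tau^d=(\tau\vee\tau^{dd})^d$.
\end{abstract}
\maketitle

\setcounter{section}{-1}
\section{Definitions and Notation}

Let $(X,\tau)$ be a topological space, with no separation axiom imposed.
The words \emph{closed} and \emph{compact} and the symbol $\cl$ refer to
$\tau$ unless another topology is named. The specialization preorder is
given by $x\leqslant y\iff x\in\cl\{y\}$, and ${\uparrow A}$ is the set of
points lying above some point of $A$. Thus
\begin{equation}\label{up}
p\in{\uparrow A}\iff A\cap\cl\{p\}\ne\varnothing .
\end{equation}
We call $A$ \emph{saturated} if $A={\uparrow A}$, or equivalently, if $A$
is an intersection of open sets. The family $\Phi^d$ of compact saturated
sets is closed under finite unions, so it is a closed base of a topology,
the \emph{dual} $\tau^d$. Similarly, $\Phi^{dd}$ consists of the compact
saturated sets of $\tau^d$ and is a closed base of $\tau^{dd}$, and so on.

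Every open cover of a set $K$ also covers ${\uparrow K}$, so
${\uparrow K}\in\Phi^d$ whenever $K$ is compact. In particular,
${\uparrow\{x\}}$ is the least member of $\Phi^d$ containing $x$, and hence
the $\tau^d$-closure of $\{x\}$. Dualization therefore reverses the
specialization preorder. It follows that $\tau$ and $\tau^{dd}$ have the
same saturated sets, and that
\begin{equation}\label{down}
p\in P\in\Phi^{dd}\implies\cl\{p\}\subseteq P .
\end{equation}

We write f.i.p.\ for the finite intersection property. A set $S$ is compact
exactly when $S\cap\bigcap\zeta\ne\varnothing$ for each family $\zeta$ of
closed sets such that $\{S\}\cup\zeta$ has f.i.p.; it suffices to test
subfamilies of a closed base. A \emph{filter base} is a nonempty family of
nonempty sets in which the intersection of any two members contains a
member. Its \emph{cluster points} are the points lying in the closure of
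every member. If a compact set $C$ belongs to a filter base, then that
filter base has a cluster point in $C$.

\section{Introduction}

Lawson and Mislove \cite[Problem 540]{LM} asked, among other things,
whether the sequence $\tau,\tau^d,\tau^{dd},\dots$ always reaches a pair of
mutually dual topologies. The $T_1$ case goes back to the work of de Groot,
Strecker and Wattel on the compactness operator \cite{GSW}, and Burdick
\cite{Bu} treated several hyperspace topologies. Kov\'ar \cite{K1,K2}
proved that $\tau^{dd}=\tau^{dddd}$ for all spaces. He later obtained the
identity $\tau^d=(\tau\vee\tau^{dd})^d$ \cite{K3} and a version of the
theory for general families of sets \cite{K4}. For related counterexamples
and a recent account of the subject, see Yokoyama \cite{Yo}.

The heart of the theorem is to find a point of $C\cap\bigcap\psi$ when $C$
is compact, $\psi\subseteq\Phi^{dd}$, and $\{C\}\cup\psi$ has f.i.p. The
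proof in \cite{K1} starts from a lemma of Burdick. A second lemma adjoins
to the family the closure of a suitable point of one member of $\psi$,
preserving f.i.p. A third lemma well-orders $\psi$ and repeats this
transfinitely, each point being chosen to be compatible with all earlier
ones. Finally, the closures of the selected points are intersected with $C$.

We choose the common point at once, as an arbitrary cluster point of a
maximal filter base of compact sets. Its membership in each $P\in\psi$ is
then checked separately. There is no recursion and no compatibility
condition to maintain. The axiom of choice is still used, through one
application of Zorn's lemma.

The observation isolated in Lemma~\ref{closed} occurs inside the proofs of
\cite[Lemmas 2.1 and 2.2]{K1}, and the first paragraph of the proof of
Theorem~\ref{main} is Burdick's lemma with essentially his argument. Our
contribution is the rest of that proof. It is modelled on Bourbaki's proof
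of the Tychonoff theorem by maximal families (see \cite[Chapter 5]{Ke}). A
closely related device is the minimal closed set in the topological Rudin
lemma of Heckmann and Keimel \cite{HK}. None of these results is assumed
below. Our comparison of proofs is with the text of \cite{K1}; the papers
\cite{K2,K3,K4} are cited for their results only, as their full texts were
not available to us.

\section{Main Results}

\begin{lemma}\label{closed}
Let $\eta$ be a filter base of compact sets. If $P\in\Phi^{dd}$ meets every
member of $\eta$, then so does some closed set $F\subseteq P$.
\end{lemma}

\begin{proof}
The sets ${\uparrow K}$, $K\in\eta$, form a filter base of $\tau^d$-closed
sets, each meeting the $\tau^d$-compact set $P$. Hence they have a common
point $p\in P$. By \eqref{up} and \eqref{down}, we may take $F=\cl\{p\}$.
\end{proof}

\begin{theorem}[Kov\'ar]\label{main}
Every compact subset of a topological space $(X,\tau)$ is
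$\tau^{dd}$-compact. In particular, $\Phi^d\subseteq\Phi^{ddd}$.
\end{theorem}

\begin{proof}
First, $C\cap P$ is compact whenever $C$ is compact and $P\in\Phi^{dd}$.
Indeed, let $\zeta$ be a family of closed sets such that
$\{C\cap P\}\cup\zeta$ has f.i.p. By Lemma~\ref{closed}, some closed
$F\subseteq P$ meets all the compact sets $C\cap D_1\cap\dots\cap D_k$ with
$k\ge0$ and $D_i\in\zeta$. Since $C$ is compact,
$\varnothing\ne C\cap F\cap\bigcap\zeta\subseteq C\cap P\cap\bigcap\zeta$.

Now let $C$ be compact, and let $\psi\subseteq\Phi^{dd}$ be such that
$\{C\}\cup\psi$ has f.i.p. By repeated use of the first paragraph, the sets
$$C\cap P_1\cap\dots\cap P_k\qquad(k\ge0,\ P_i\in\psi)$$
form a filter base of compact sets. The union of a chain of filter bases is
a filter base, so Zorn's lemma extends this one to a maximal filter base
$\eta$ of compact sets. Let $x\in C$ be a cluster point of $\eta$.

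Take any $P\in\psi$. Since $C\cap P\in\eta$, the set $P$ meets every member
of $\eta$, and by Lemma~\ref{closed} so does some closed $F\subseteq P$.
Then $\eta\cup\{K\cap F:K\in\eta\}$ is a filter base of compact sets, so
$C\cap F\in\eta$ by maximality. Therefore
$$x\in\cl(C\cap F)\subseteq F\subseteq P .$$
Thus $x\in C\cap\bigcap\psi$, and $C$ is $\tau^{dd}$-compact. The last
assertion follows because $\tau$ and $\tau^{dd}$ have the same saturated
sets.
\end{proof}

\begin{corollary}[Kov\'ar]\label{four}
Every topological space $(X,\tau)$ satisfies $\Phi^{dd}=\Phi^{dddd}$, and
hence $\tau^{dd}=\tau^{dddd}$.
\end{corollary}

\begin{proof}
Theorem~\ref{main} for $\tau^d$ gives $\Phi^{dd}\subseteq\Phi^{dddd}$. For
$\tau$ it gives $\tau^d\subseteq\tau^{ddd}$, so every $\tau^{ddd}$-compact
set is $\tau^d$-compact. These two topologies have the same saturated sets,
whence $\Phi^{dddd}\subseteq\Phi^{dd}$.
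\end{proof}

\section{Some Further Notes}

The proof of the main theorem is now complete. The compactness argument in
Theorem~\ref{main} used no property of the members of $\Phi^{dd}$ except
Lemma~\ref{closed}. It therefore applies to any topology on $X$ having a
closed base whose members satisfy that lemma. This yields the identity of
\cite{K3} as well.

\begin{proposition}[Kov\'ar]
The topologies $\tau$ and $\tau\vee\tau^{dd}$ have the same compact sets,
and $\tau^d=(\tau\vee\tau^{dd})^d$.
\end{proposition}

\begin{proof}
The sets $H\cup P$, with $H$ closed and $P\in\Phi^{dd}$, form a closed base
of $\tau\vee\tau^{dd}$. If $H\cup P$ meets every member of a filter base,
then one of $H$, $P$ meets every member. Hence Lemma~\ref{closed} holds
with $H\cup P$ in place of $P$: take $F=H$ in the first case, and apply the
lemma to $P$ in the second. By the note above, every compact set is compact
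in $\tau\vee\tau^{dd}$. The converse holds because the join is finer than
$\tau$. Finally, the common specialization preorder of $\tau$ and
$\tau^{dd}$ is also that of their join, so the saturated sets agree too.
\end{proof}

\section{Examples}

An example of Burdick, reproduced in \cite[Example 4.5]{K1}, has $\tau$,
$\tau^d$, $\tau^{dd}$ and $\tau^{ddd}$ pairwise distinct, so
Corollary~\ref{four} is sharp. The next example explains our choice of
$\eta$. An arbitrary cluster point need not work if maximality is dropped,
or if $\eta$ is replaced by an ultrafilter.

\begin{example}
Let $z$ be a free ultrafilter on $\mathbb N$. The subspace
$Y=\mathbb N\cup\{z\}$ of $\beta\mathbb N$, which also appears in
\cite[Example 4.4]{K1}, has only finite compact subsets. Let
$X=Y\cup\{\infty\}$ be its one-point compactification. This is a $T_1$
space whose compact sets are the finite sets and the sets containing
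$\infty$.

Put $C=X$, $P=X\smallsetminus\{z\}$ and $\psi=\{P\}$. In any family of
compact sets, either some member is finite or all members contain $\infty$.
It follows that $P$ is $\tau^d$-compact, so $P\in\Phi^{dd}$. The point $z$
is a cluster point of the filter base $\{C,P\}$ of compact sets. It is also
a cluster point of the ultrafilter on $X$ generated by $z$, which contains
$C$ and $P$. Nevertheless $z\notin P$.
\end{example}

\begin{thebibliography}{99}

\bibitem{Bu}
B.~S. Burdick, paper presented at the First Turkish International
Conference on Topology, Istanbul, 2000; cited after \cite{K1}.

\bibitem{GSW}
J.~de Groot, G.~E. Strecker, and E.~Wattel, \emph{The compactness operator
in general topology}, General Topology and its Relations to Modern Analysis
and Algebra II (Prague, 1966), Academia, Prague, 1967, pp.~161--163.

\bibitem{HK}
R.~Heckmann and K.~Keimel, \emph{Quasicontinuous domains and the Smyth
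powerdomain}, Electron. Notes Theor. Comput. Sci. \textbf{298} (2013),
215--232.

\bibitem{Ke}
J.~L. Kelley, \emph{General Topology}, Van Nostrand, New York, 1955.

\bibitem{K1}
M.~M. Kov\'ar, \emph{Sequence of dualizations of topological spaces is
finite}, Proceedings of the Ninth Prague Topological Symposium (Prague,
2001), Topology Atlas, Toronto, 2002, pp.~171--179; arXiv:math/0204132.

\bibitem{K2}
M.~M. Kov\'ar, \emph{At most 4 topologies can arise from iterating the de
Groot dual}, Topology Appl. \textbf{130} (2003), 175--182.

\bibitem{K3}
M.~M. Kov\'ar, \emph{On iterated de Groot dualizations of topological
spaces}, Topology Appl. \textbf{146--147} (2005), 83--89.

\bibitem{K4}
M.~M. Kov\'ar, \emph{The de Groot dual for general collections of sets},
Spatial Representation: Discrete vs.\ Continuous Computational Models,
Dagstuhl Seminar Proceedings 04351, 2005, pp.~1--8.

\bibitem{LM}
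J.~D. Lawson and M.~Mislove, \emph{Problems in domain theory and topology},
Open Problems in Topology (J.~van Mill and G.~M. Reed, eds.),
North-Holland, Amsterdam, 1990, pp.~349--372.

\bibitem{Yo}
T.~Yokoyama, \emph{A counterexample to a problem on de Groot dual
iterations}, preprint, 2026; arXiv:2612.08431.

\end{thebibliography}
\end{document}
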